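# A sharp no-harm theorem for logistic regression adjustment in randomized experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

Binary outcomes in randomized trials are commonly analysed by fitting a logistic regression and standardizing its predictions. Linear adjustment is known to do no harm asymptotically, however wrong the linear model is, but no such guarantee has been available for logistic adjustment. We prove one. With equal allocation, the standardized main-effects logistic estimator is asymptotically at least as efficient as the difference in means for every distribution whose two event rates lie in $[p^*,1-p^*]$, where $p^*\approx0.1637$. No larger interval has this property. The result builds on a necessary and sufficient condition for variance dominance that applies to every canonical generalized linear model. We also bound the loss for rare outcomes, treat unequal allocation, and show that adding treatment-covariate interactions destroys the guarantee.

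## 1 Introduction

Randomization allows an investigator to adjust for baseline covariates with a regression model that need not be correct. The purpose is to gain precision, so it matters whether precision can instead be lost. An estimator is said to *uniformly dominate* another over a class of distributions if its asymptotic variance is no larger at every distribution in the class.

For least squares the answer is well understood. The analysis of covariance (ANCOVA) uniformly dominates the difference in means under equal allocation, and the regression with all treatment-covariate interactions does so under any allocation (Yang and Tsiatis, 2001; Freedman, 2008a; Lin, 2013). Reluga, Ye and Zhao (2022) unified these comparisons. They noted that their argument relies on orthogonal projection, and suggested that the phenomenon is confined to linear adjustment.

Many trials, however, have a binary outcome. The usual adjusted analysis then fits a logistic regression, predicts each unit's outcome under both treatments, and averages the differences (Freedman, 2008b; Moore and van der Laan, 2009). This procedure is described in regulatory guidance (FDA, 2023). It is consistent under arbitrary misspecification and efficient when the model is correct (Rosenblum and van der Laan, 2010; Guo and Basse, 2023).

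Its efficiency under misspecification has remained unresolved. Negi and Wooldridge (2021, p. 526) pointed out that no theory says when nonlinear adjustment must help. Cohen and Fogarty (2024) observed that only linear regression had been proved to do no harm, and gave simulations in which Poisson and logistic regressions fitted within each arm lose precision. The existing remedies change the estimator, either through its fitting criterion (Rubin and van der Laan, 2008) or by a second, linear regression on the fitted values (Cohen and Fogarty, 2024; Bannick et al., 2025). Without such a change, a recent overview lists a guaranteed gain under misspecification for the linear link only (Bannick et al., 2026, Table 3).

In this article we show that the unmodified logistic estimator has a guarantee of its own. Theorem 1 reduces uniform dominance, for any canonical link, to one explicit inequality. For unrestricted real outcomes only the linear link satisfies it, which confirms the suggestion of Reluga et al. in that case. For binary outcomes the conclusion is different. Theorem 2, the main result, shows that with equal allocation logistic adjustment never loses asymptotic precision if both event rates lie between $p^*$ and $1-p^*$, and that the constant $p^*\approx0.1637$ is exact. Nothing is assumed about the true regression functions, the heterogeneity of the treatment effect, or its size. Section 4 treats rare outcomes, larger models and unequal allocation. The lemmas are proved in Appendix A.

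## 2 Generalized linear regression adjustment in randomized trials

Let $(A_i,X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(A,X,Y)$. The covariate vector $X$ has any fixed dimension, and $Y=Y(A)$ for potential outcomes $Y(0),Y(1)$. The binary treatment $A$ is independent of $\{X,Y(0),Y(1)\}$, with $\mathrm{pr}(A=1)=\pi\in(0,1)$. The estimand is $\tau=p_1-p_0$, where $p_a=E\{Y(a)\}$.

Let the interval $I$ be the convex hull of the possible outcome values. Let $\psi$ be a twice continuously differentiable map from $\mathbb R$ into the interior of $I$, with $\psi'>0$. In the *main-effects model*, $Z=(1,A,X^T)^T$ and the coefficient $\theta=(\alpha,\beta,\gamma^T)^T$ is estimated by solving

$$\sum_{i=1}^n\omega_{A_i}\{Y_i-\psi(\theta^TZ_i)\}Z_i=0,\qquad \omega_1=\frac{1-\pi}{\pi},\quad\omega_0=\frac{\pi}{1-\pi}.\tag{1}$$

When $\pi=1/2$ the weights equal one, and (1) is ordinary maximum likelihood with canonical link $\psi^{-1}$. For other $\pi$ they are the "tyranny of the minority" weights of Lin (2013). The *interacted model* appends $AX$ to $Z$. If $\hat f_a(x)$ denotes the fitted mean at $A=a$ and $X=x$, the standardized estimator is

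$$\hat\tau=\frac1n\sum_{i=1}^n\{\hat f_1(X_i)-\hat f_0(X_i)\}.$$

**Example 1.** With no covariates, $\hat\tau$ is the difference in means. With $\psi(u)=u$ and $\pi=1/2$, it is the ANCOVA estimator.

**Example 2.** Logistic regression has $I=[0,1]$ and $\psi(u)=1/(1+e^{-u})$. Poisson regression has $I=[0,\infty)$ and $\psi(u)=e^u$.

Throughout, we consider distributions that meet the usual regularity conditions. The outcomes have finite variance, $\mathrm{var}(X)$ is finite and positive definite, the population version of (1) has a solution, and at least one of $X$ and $\psi'$ is bounded. The solution is then unique, because it minimizes a strictly convex function. Write $f_a=f_a(X)$ for the population fitted means, and put

$$M=(1-\pi)Y(1)+\pi Y(0),\qquad f=(1-\pi)f_1+\pi f_0,\qquad\mu=E(M).$$

The population version of (1) gives

$$E\{Y(a)-f_a\}=0\quad(a=0,1),\qquad E\{(M-f)X\}=0.\tag{2}$$

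## 3 Uniform dominance in generalized linear models

### 3.1 An exact criterion for any link

Let $V$ be the asymptotic variance of $n^{1/2}(\hat\tau-\tau)$, and let $V_0$ be that of the difference in means. We begin with a known variance formula (Tsiatis et al., 2008; Bannick et al., 2025).

**Lemma 1.** *For either working model, $n^{1/2}(\hat\tau-\tau)\to N(0,V)$ in distribution, where*

$$V=\mathrm{var}\{Y(1)-Y(0)\}+\frac{E(M-f)^2}{\pi(1-\pi)}.$$

*Hence the gain $G=\pi(1-\pi)(V_0-V)$ satisfies*

$$G=E\{(M-\mu)^2-(M-f)^2\}=E\{(f-\mu)^2+2(M-f)(f-\mu)\}.\tag{3}$$

For least squares, $f$ is affine in $X$ and (2) removes the cross term in (3). For other links the cross term can be negative. The next lemma turns one unfavourable point into a counterexample.

**Lemma 2.** *Fix real numbers $\alpha_a,\gamma_a$ for $a=0,1$. Let*

$$H(x)=(1-\pi)\psi(\alpha_1+\gamma_1x)+\pi\psi(\alpha_0+\gamma_0x).$$

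*Suppose that for some $x\in\mathbb R$ and $y\in I$,*

$$\{H(x)-H(0)\}^2+2\{y-H(x)\}\{H(x)-H(0)-H'(0)x\}<0.\tag{4}$$

*Then there is a distribution with a scalar covariate taking three values for which $G<0$ and the interacted model has fits $f_a=\psi(\alpha_a+\zeta_a+\gamma_aX)$. The constants $\zeta_a$ can be chosen so that $p_a=\psi(\alpha_a)$ for both $a$, or alternatively so that $\zeta_0=\zeta_1$ and $\mu=H(0)$.*

*If $\gamma_0=\gamma_1$, the main-effects model has the same fits. If also $\alpha_0=\alpha_1$, one can take $Y(0)=Y(1)$.*

In the main-effects model, $f=F(U)$, where

$$U=\alpha+\gamma^TX,\qquad F(u)=(1-\pi)\psi(u+\beta)+\pi\psi(u).$$

Let $u_\mu=F^{-1}(\mu)$, and define

$$W_{\mu,\beta}(y,u)=(y-\mu)^2-\{y-F(u)\}^2-2F'(u_\mu)\{y-F(u)\}(u-u_\mu).$$

**Theorem 1.** *Fix $\pi\in(0,1)$, $\beta\in\mathbb R$, and $\mu$ in the range of $\psi$. The main-effects estimator uniformly dominates the difference in means, over all distributions with these values of $\mu$ and $\beta$, if and only if*

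$$W_{\mu,\beta}(y,u)\ge0\quad\text{for all }y\in I,\ u\in\mathbb R.\tag{5}$$

*Proof.* By (2), $E\{(M-f)(U-u_\mu)\}=0$. Thus (3) gives $G=E\{W_{\mu,\beta}(M,U)\}$, and (5) is sufficient.

For necessity, rewrite

$$W_{\mu,\beta}(y,u)=\{F(u)-\mu\}^2+2\{y-F(u)\}\{F(u)-\mu-F'(u_\mu)(u-u_\mu)\}.\tag{6}$$

If this is negative at $(y,u)$, then (4) holds with $\alpha_a=u_\mu+a\beta$, $\gamma_a=1$ and $x=u-u_\mu$. Lemma 2 with $\zeta_0=\zeta_1$ gives a distribution with the prescribed $(\mu,\beta)$ and $G<0$. ∎

Bounding an expectation by a pointwise inequality is the classical device for moment problems (Karlin and Studden, 1966). Here a single tangent line decides the question, whatever the dimension of $X$.

**Corollary 1.** *If $I=\mathbb R$, the main-effects estimator uniformly dominates the difference in means over all distributions if and only if $\psi$ is affine. For Poisson regression, dominance fails at every $(\mu,\beta)$.*

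*Proof.* Expression (6) is affine in $y$. When $I=\mathbb R$, it is nonnegative for all $y$ and $u$ exactly when $F$ coincides with its tangent line. Taking $\beta=0$ shows that $\psi$ must be affine, and an affine $\psi$ makes every $F$ affine. For Poisson regression, $W_{\mu,\beta}(0,u_\mu+t)=2\mu^2e^t(t-\sinh t)$, which is negative for $t>0$. ∎

### 3.2 Logistic regression with equal allocation

From now on $\psi$ is the logistic function and $I=[0,1]$. We call $p_0,p_1$ the event rates and $e^\beta$ the fitted odds ratio. Because $W$ is affine in $y$, only $y=0$ and $y=1$ need checking in (5).

Let $L=F^{-1}$ and $x=F(u)$. Then $W_{\mu,\beta}(0,u)=2x\,\Phi_{\mu,\beta}(x)$, where

$$\Phi_{\mu,\beta}(x)=\int_\mu^x\left\{\frac{L'(t)}{L'(\mu)}-\frac12\left(1+\frac{\mu^2}{t^2}\right)\right\}dt.\tag{7}$$

Since $\psi(-u)=1-\psi(u)$, we also have $W_{\mu,\beta}(1,u)=W_{1-\mu,-\beta}(0,-u)$. So, for any $\pi$, condition (5) is equivalent to

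$$\Phi_{\mu,\beta}\ge0\quad\text{and}\quad\Phi_{1-\mu,-\beta}\ge0\quad\text{on }(0,1).\tag{8}$$

The threshold arises at $\beta=0$, where

$$\Phi_{\mu,0}(x)=\mu(1-\mu)(\operatorname{logit}x-\operatorname{logit}\mu)-\frac{x^2-\mu^2}{2x}.$$

**Lemma 3.** *Let $x_+(\mu)=\{1-\mu+(\mu^2-6\mu+1)^{1/2}\}/2$. The equation $\Phi_{\mu,0}\{x_+(\mu)\}=0$ has a unique root $p^*$ in $(0,3-2\sqrt2)$, and $0.163<p^*<1/6$. We have $\Phi_{\mu,0}\ge0$ on $(0,1)$ if and only if $\mu\ge p^*$. If $\mu>p^*$, then $\Phi_{\mu,0}(x)>0$ for $x\ne\mu$.*

Numerically, $p^*\approx0.1637$. Put $h=\operatorname{arcosh}3\approx1.76275$, so that $e^{2h}=17+12\sqrt2\approx33.97$. The next lemma shows that a treatment coefficient of size at most $2h$ does not raise the threshold.

**Lemma 4.** *Let $\pi=1/2$ and $|\beta|\le2h$. Then $L'(x)=L'(1-x)$, and $xL'(x)$ is strictly increasing. If $\mu\ge p^*$, then $\Phi_{\mu,\beta}\ge0$. If $\mu>p^*$, then $\Phi_{\mu,\beta}(x)>0$ for $x\ne\mu$.*

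Large values of $\beta$ need a different argument. The odds ratio is not collapsible, so $\beta$ can be arbitrarily large even when $p_0$ and $p_1$ are close. The function $F$ then has a plateau, and (5) can fail. But a large $\beta$ together with moderate event rates forces the fitted values to vary, and this produces a gain. The following inequality makes that precise.

**Lemma 5.** *Let $\lambda=4/15$ and $b=0.675$. Suppose $x_0,x_1\in(0,1)$ satisfy $\operatorname{logit}x_1-\operatorname{logit}x_0\ge2h$. Put $g=x_0+x_1-1$ and $k=x_1-x_0$, and let*

$$e_0=g-\lambda(\operatorname{logit}x_0+h),\qquad e_1=g-\lambda(\operatorname{logit}x_1-h).$$

*Then, for all $y_0,y_1\in[0,1]$,*

$$Q=g^2+b(k-b)+2(y_0-x_0)e_0+2(y_1-x_1)e_1>0.$$

Table 1 sets our results beside the linear theory, using the `R` model notation of Reluga et al. (2022). Of these four orderings, only the first carries over.

| Model 1 | Model 2 | Linear | Logistic |
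|---|---|---|---|
| `~ 1 + A + X` | `~ 1 + A` | True | True if $p_0,p_1\in[p^*,1-p^*]$: Theorem 2 |
| `~ 1 + A + X + A:X` | `~ 1 + A` | True | Can fail at any $p_0,p_1$: Theorem 4 |
| `~ 1 + A + X + A:X` | `~ 1 + A + X` | True | Can fail: Theorems 2 and 4 |
| `~ 1 + A + X1 + X2` | `~ 1 + A + X1` | True | Can fail: Theorem 4 |

*Table 1. Whether Model 1 uniformly dominates Model 2 when $\pi=1/2$.*

**Theorem 2.** *Let $\pi=1/2$, and consider the main-effects logistic estimator for an outcome in $[0,1]$.*

1. *If $p_0,p_1\in[p^*,1-p^*]$, then $V\le V_0$. If both rates lie in the open interval, the inequality is strict unless $\mathrm{cov}\{X,Y(0)+Y(1)\}=0$.*
2. *If $|\beta|\le2h$, then $V\le V_0$ whenever the pooled rate $\mu=(p_0+p_1)/2$ lies in $[p^*,1-p^*]$.*
3. *For every $p\in(0,1)$ outside $[p^*,1-p^*]$, there is a distribution with binary outcomes, $Y(0)=Y(1)$ and $p_0=p_1=p$, for which $V>V_0$.*

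*Proof.* Suppose first that $|\beta|\le2h$ and $\mu\in[p^*,1-p^*]$. Lemma 4 gives (8), so $V\le V_0$ by Theorem 1. This proves part 2, and the weak inequality in part 1 for such $\beta$.

If $\mu$ lies in the open interval, Lemma 4 also gives $W_{\mu,\beta}(y,u)>0$ for $u\ne u_\mu$. Hence $G>0$ unless $U$ is constant, that is, unless $\gamma=0$. By (2) and uniqueness of the solution, $\gamma=0$ exactly when $\mathrm{cov}(X,M)=0$.

Now suppose $|\beta|>2h$ and $p_0,p_1\in[p^*,1-p^*]$. By exchanging the arms we may assume $\beta>2h$, so that $\tau>0$. Apply Lemma 5 with $x_a=f_a$ and $y_a=Y(a)$, and write $r_a=Y(a)-f_a$. Then $g=2f-1$, and (3) becomes

$$4G=\mathrm{var}(g)+2E\{(r_0+r_1)g\}.$$

Since $\operatorname{logit}f_a=U+a\beta$, equations (2) give

$$E\{r_0(\operatorname{logit}f_0+h)+r_1(\operatorname{logit}f_1-h)\}=2E\{(M-f)U\}=0.$$

Also $E(g)=p_0+p_1-1$ and $E(k)=\tau$. Therefore

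$$0<E(Q)=4G+(p_0+p_1-1)^2-b(b-\tau).$$

The restriction on the event rates gives

$$|p_0+p_1-1|+\tau=\max(2p_1-1,\,1-2p_0)\le1-2p^*<b.$$

Hence $(p_0+p_1-1)^2\le(b-\tau)^2\le b(b-\tau)$, and so $G>0$. This completes part 1.

For part 3, Lemma 3 shows that (8) fails at $(\mu,\beta)=(p,0)$. The construction in the proof of Theorem 1 then has $\alpha_0=\alpha_1$ and $\gamma_0=\gamma_1$, so Lemma 2 allows binary outcomes with $Y(0)=Y(1)$. ∎

The exception in part 1 is exactly the case in which ANCOVA gains nothing. Since $p^*<1/6$, we obtain a simple rule.

**Corollary 2.** *In a trial with equal allocation and both event rates between $1/6$ and $5/6$, main-effects logistic adjustment never increases the asymptotic variance. It strictly reduces it whenever ANCOVA does.*

**Remark 1.** The proof that $G\ge0$ does not use linearity of $U$ in $X$. It needs only $f_a=\psi(U+a\beta)$, $E\{Y(a)-f_a\}=0$ and $E\{(M-f)U\}\ge0$.

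These properties hold whenever $U=\alpha+\eta(X)$ minimizes the expected logistic loss plus a penalty on $\eta$, with $\alpha$ and $\beta$ unpenalized, over a class of integrable functions $\eta$. We require only that replacing $\eta$ by $t\eta$, for $0<t<1$, stays in the class and does not increase the penalty. The left derivative of the loss at $t=1$ is $-E\{(M-f)U\}$, and it must then be nonpositive.

The guarantee therefore extends to the population minimizers for ridge, lasso, additive and neural network fits in which treatment enters additively. Cross-fitted estimators converging to such a limit have the variance in Lemma 1 (Bannick et al., 2025, Theorem 2).

## 4 Variance ordering beyond the main result

We first ask how much can be lost for a rare or very common outcome. Let $D$ be the distance from $\mu$ to $[p^*,1-p^*]$.

**Theorem 3.** *Let $\pi=1/2$ and $|\beta|\le2h$. For binary outcomes with any event rates, the main-effects logistic estimator satisfies*

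$$V\le\min(V_0+4D^2,\ 2V_0).$$

*The factor 2 cannot be reduced, even when $Y(0)=Y(1)$.*

*Proof.* Let $\nu$ be the point of $[p^*,1-p^*]$ nearest to $\mu$. By Lemma 4 and (2),

$$0\le E\{W_{\nu,\beta}(M,U)\}=G+D^2,$$

which gives the first bound.

For the second, Lemma 4 shows that $(y-t)L'(t)=y(1-t)L'(t)-(1-y)tL'(t)$ is decreasing in $t$ for each $y\in[0,1]$. Thus

$$(y-x)\{L(x)-L(\mu)\}\le\int_\mu^x(y-t)L'(t)\,dt\le(y-\mu)L'(\mu)(x-\mu).$$

The left inequality holds because $\int_\mu^x(x-t)L'(t)\,dt\ge0$. Put $(y,x)=(M,f)$ and take expectations. By (2) we get $\mathrm{cov}(M,f)\ge0$. (For $\beta=0$, this is the nonnegativity of the coefficient of discrimination of Tjur, 2009.) It follows that

$$-G=\mathrm{var}(f)-2\,\mathrm{cov}(M,f)\le\mathrm{var}(f)\le\frac{p_0(1-p_0)+p_1(1-p_1)}{2}=\frac{V_0}{4}.$$

Hence $V=V_0-4G\le2V_0$.

For sharpness, let $X$ take values $s_1<s_2<s_3$ with probabilities proportional to

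$$\frac{s_3-s_2}{\psi(s_1)},\qquad\frac{s_3-s_1}{\psi(-s_2)},\qquad\frac{s_2-s_1}{\psi(s_3)},\tag{9}$$

and let $Y(0)=Y(1)=1(X=s_2)$. Then $f_0=f_1=\psi(X)$ solves (2). With $p=\mathrm{pr}(X=s_2)$, Lemma 1 gives

$$\frac V{V_0}=\frac{\psi(-s_2)\{(s_3-s_2)\psi(s_1)+(s_3-s_1)\psi(-s_2)+(s_2-s_1)\psi(s_3)\}}{(1-p)(s_3-s_1)}.\tag{10}$$

For $(s_1,s_2,s_3)=(-t^2,-t,t)$, this tends to 2 as $t\to\infty$. ∎

In the linear theory, the interacted model is the safe choice and a further covariate never hurts. Neither principle holds for logistic regression.

**Theorem 4.** *Fix $\pi\in(0,1)$.*

1. *For all $p_0,p_1\in(0,1)$, there is a distribution with these event rates for which the interacted logistic estimator has $V>V_0$.*
2. *There is a distribution with $p_0=p_1=1/2$ for which adding a second covariate to the main-effects logistic model increases $V$.*

*Proof.* For part 1, apply Lemma 2 with $\alpha_a=\operatorname{logit}p_a$, $x=y=1$, and

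$$\gamma_1=\frac{2K}{(1-\pi)p_1(1-p_1)},\qquad\gamma_0=-\frac{K}{\pi p_0(1-p_0)}.$$

Then $H'(0)=K$, and $H(1)\to1-\pi$ as $K\to\infty$. So the left side of (4) tends to $-\infty$.

For part 2, let $X_1$ and $X_2$ be independent and uniform on $\{-1,0,1\}$ and $\{-1,1\}$, respectively. Put $q=\psi'(X_1)-E\psi'(X_1)$, which is nonconstant and satisfies $|q|<0.04$. For small $\varepsilon>0$, let $Y(0)=Y(1)=Y$ be Bernoulli with conditional mean $\psi(X_1+\varepsilon X_2)-X_2q$. The event rate is $1/2$ by symmetry.

The term $X_2q$ is orthogonal to $1$, $X_1$ and $X_2$, so the larger model has fit $f^+=\psi(X_1+\varepsilon X_2)$. The model with $X_1$ alone has fit $f^-=\psi(X_1)+O(\varepsilon)$, by the implicit function theorem. Because $f^-$ does not involve $X_2$,

$$E(Y-f^-)^2-E(Y-f^+)^2=E(f^+-f^-)^2-2E(X_2qf^+)=-2\varepsilon E(q^2)+O(\varepsilon^2)<0.$$

Lemma 1 gives the claim. ∎

Finally, with the weights in (1), a guarantee holds under every allocation.

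**Lemma 6.** *For any $\pi\in(0,1)$, if $|\beta|\le\log4$ and $\mu\ge1/4$, then $\Phi_{\mu,\beta}\ge0$.*

**Theorem 5.** *For any $\pi\in(0,1)$, the weighted main-effects logistic estimator satisfies $V\le V_0$ whenever $\mu\in[1/4,3/4]$ and the fitted odds ratio lies in $[1/4,4]$.*

*Proof.* Lemma 6 gives (8), and Theorem 1 applies. ∎

## 5 Numerical examples

Table 2 evaluates formula (10) for four members of the family (9), together with the upper bound from Theorem 3. These are direct calculations of asymptotic variances and involve no simulation.

| $(s_1,s_2,s_3)$ | Event rate | $V/V_0$ | Upper bound on $V/V_0$ |
|---|---|---|---|
| $(-2.4,-1.9,0.5)$ | 0.101 | 1.012 | 1.044 |
| $(-3.5,-2,1)$ | 0.047 | 1.057 | 1.309 |
| $(-5,-2.5,1.5)$ | 0.012 | 1.162 | 2 |
| $(-10,-3,2)$ | 0.00011 | 1.397 | 2 |

*Table 2. Variance inflation by logistic adjustment for rare outcomes, with $\pi=1/2$.*

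In each example the true risk is far from monotone in the covariate, and yet the loss grows slowly as the event rate falls. At a common event rate of 10%, Theorem 3 limits the inflation to less than 5% for every distribution.

## 6 Discussion

Least squares does no harm because its residuals are orthogonal to its fitted values. Logistic residuals are orthogonal only to the logit of the fitted values, but they are bounded. For event rates in $[p^*,1-p^*]$, these two properties suffice. When $p_0=p_1$, the delta method carries the variance comparison over to the marginal risk ratio and odds ratio. In this sense Theorem 2 extends to misspecified models the finding of Robinson and Jewell (1991) that logistic adjustment improves the test for a treatment effect.

For practice, the results support the ordinary main-effects analysis in balanced trials with common outcomes. They also show where the linear calibration of Cohen and Fogarty (2024) is needed for a guarantee: for rare outcomes, for Poisson regression, and for models fitted separately within arms.

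Several questions remain. Theorem 2 identifies the largest safe interval of event rates, but not the whole set of safe pairs $(p_0,p_1)$. The factor 2 in Theorem 3 is proved only for $|\beta|\le2h$, and the ranges in Theorem 5 are not claimed to be sharp. We have not treated covariate-dependent assignment or a growing number of covariates.

## Appendix A Proofs

All decimal constants below are values of elementary functions at the stated points.

### A.1 Proof of Lemma 1

Equation (1) is the first-order condition of a convex criterion whose expectation has a unique minimizer. Its solution therefore exists with probability tending to one and is consistent (Newey and McFadden, 1994, Theorem 2.7).

The residuals sum to zero within each arm. Writing $\hat f=(1-\pi)\hat f_1+\pi\hat f_0$, we obtain

$$\hat\tau=\frac1n\sum_{i=1}^n\left[Y_i(1)-Y_i(0)+\frac{A_i-\pi}{\pi(1-\pi)}\{M_i-\hat f(X_i)\}\right].$$

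Near the population value of $\theta$, the fitted function is Lipschitz in $\theta$ with a square-integrable constant. Its product with $A-\pi$ has mean zero for every $\theta$. So $\hat f$ may be replaced by $f$ with error $o_p(n^{-1/2})$ (van der Vaart, 1998, Example 19.7 and Lemma 19.24).

The central limit theorem and the independence of $A$ now give $V$. The difference in means is the case $f=\mu$, and (3) follows. ∎

### A.2 Proof of Lemma 2

For small $\varepsilon>0$, put $\xi=\varepsilon^{2/3}$. Let $X$ equal $x$ with probability $\varepsilon$, and equal $\xi$ and $-\xi$ with probability $(1-\varepsilon)/2$ each. Uniformly in $|\zeta|\le1$,

$$E\psi(\alpha_a+\zeta+\gamma_aX)=\psi(\alpha_a+\zeta)+O(\varepsilon).$$

Since $\psi'>0$, either requirement on $(\zeta_0,\zeta_1)$ can be met with $\zeta_a=O(\varepsilon)$. In both cases $E(f)=H(0)$.

Define the conditional outcome means by $m_a(x)=y$ and

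$$m_a(\pm\xi)=f_a(\pm\xi)-\frac{\varepsilon}{1-\varepsilon}\{y-f_a(x)\}\left(1\pm\frac x\xi\right).$$

The correction is $O(\varepsilon^{1/3})$, so these means lie in $I$ and can be realized by outcomes taking finitely many values.

Direct calculation gives $E\{Y(a)-f_a\}=E[\{Y(a)-f_a\}X]=0$ for each $a$. Thus the $f_a$ are the population fits of the interacted model, and also of the main-effects model if $\gamma_0=\gamma_1$. If in addition $\alpha_0=\alpha_1$, then $m_0=m_1$, and we may take $Y(0)=Y(1)$.

By (2) and (3),

$$G=E\big[(f-\mu)^2+2(M-f)\{f-\mu-H'(0)X\}\big].$$

On $\{X=\pm\xi\}$ we have

$$f-\mu=O(\xi),\qquad f-\mu-H'(0)X=O(\varepsilon),\qquad E(M-f\mid X)=O(\varepsilon^{1/3}).$$

These two points therefore contribute $O(\varepsilon^{4/3})$. The point $x$ contributes $\varepsilon$ times the left side of (4), plus $O(\varepsilon^2)$. Hence $G<0$ for small $\varepsilon$. ∎

### A.3 Proof of Lemma 3

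We have $\Phi_{\mu,0}(\mu)=0$ and

$$\Phi_{\mu,0}'(x)=\frac{(x-\mu)\{x^2-(1-\mu)x+\mu\}}{2x^2(1-x)}.$$

If $\mu\ge3-2\sqrt2$, the quadratic factor is nonnegative, so $\Phi_{\mu,0}(x)>0$ for $x\ne\mu$.

Otherwise the quadratic has roots with $\mu<x_-<x_+<1$. The only local minima of $\Phi_{\mu,0}$ are then $\mu$ and $x_+$, so the sign of $\chi(\mu)=\Phi_{\mu,0}(x_+)$ decides the matter. Since $x_+$ is a stationary point,

$$\chi'(\mu)=(1-2\mu)(\operatorname{logit}x_+-\operatorname{logit}\mu)-1+\mu/x_+.$$

For $\mu\le1/6$ we have $x_+\ge1/2$, so $\chi'\ge\frac23\log5-1>0$. For $1/6<\mu<3-2\sqrt2$ we have $0.414<x_+<1/2$ and $\mu<0.172$, so $\chi'>0.656\times1.22-2/3>0$. Thus $\chi$ is strictly increasing.

Finally, $\chi(1/6)=(5\log5-8)/36>0$. On the other hand $\Phi_{0.163,0}(0.53)\approx-0.00033$, which forces $\chi(0.163)<0$. ∎

### A.4 Proof of Lemma 4

Put $c=\cosh(\beta/2)\in[1,3]$, $v=u+\beta/2$ and $g=2x-1$. The relation $x=F(u)$ becomes $g=\sinh v/(\cosh v+c)$, or equivalently

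$$v=\operatorname{artanh}g+\operatorname{arsinh}\{cg/(1-g^2)^{1/2}\}.$$

Differentiation gives

$$L'(x)=\frac{\rho(g)}{x(1-x)},\qquad\rho(g)=\frac12\left(1+\frac cR\right),\qquad R=\{1+(c^2-1)g^2\}^{1/2}.$$

The factor $\rho$ is even and nonincreasing in $|g|$. Hence $L'(x)=L'(1-x)$, and $xL'(x)$ is strictly increasing on $(0,1/2]$.

We claim that $x^{2/3}L'(x)$ is increasing on $[1/2,1)$. For $g\ge0$, its logarithmic derivative with respect to $g$ is

$$\frac{2+4g}{3(1-g^2)}-\frac{c(c^2-1)g}{R^2(R+c)}\ \ge\ \frac{2+4g}{3(1-g^2)}-\frac{6g}{1+8g^2}.$$

Here we used $c/(R+c)\le3/4$ and $c^2-1\le8$. The right side has the sign of $2-14g+16g^2+50g^3$. This is at least $1/5$, because $16g^2\ge8g-1$ and $50g^3\ge6g-4/5$. The claim follows, and so $xL'(x)$ is strictly increasing on all of $(0,1)$.

For $t<\mu$, we therefore have

$$\frac{L'(t)}{L'(\mu)}<\frac\mu t\le\frac12\left(1+\frac{\mu^2}{t^2}\right).\tag{11}$$

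By (7), $\Phi_{\mu,\beta}(x)>0$ for $x<\mu$.

Next let $\nu=\max(\mu,1-\mu)$. For $t\in[\mu,\nu]$ we have $\rho(2t-1)\ge\rho(2\mu-1)$. Thus $\Phi_{\mu,\beta}\ge\Phi_{\mu,0}$ on $[\mu,\nu]$, and Lemma 3 applies there.

For $t>\nu$, put $s=\nu/t\in(1/2,1)$. Then

$$\frac{L'(t)}{L'(\mu)}=\frac{L'(t)}{L'(\nu)}\ge s^{2/3}>\frac{1+s^2}{2}\ge\frac12\left(1+\frac{\mu^2}{t^2}\right).$$

The strict inequality holds because $s^{2/3}-(1+s^2)/2$ is concave, positive at $1/2$ and zero at $1$. So $\Phi_{\mu,\beta}$ is strictly increasing beyond $\nu$. ∎

### A.5 Proof of Lemma 5

The expression $Q$ is minimized over $(y_0,y_1)$ by $y_a=1(e_a<0)$. Since $e_0\ge e_1$, the minimizer is $(0,0)$, $(1,1)$ or $(0,1)$. The substitution

$$(x_0,x_1,y_0,y_1)\mapsto(1-x_1,\,1-x_0,\,1-y_1,\,1-y_0)$$

preserves both $Q$ and the hypothesis, and it exchanges the first two cases. Two cases remain.

**Case 1: $(y_0,y_1)=(0,0)$.** Here

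$$Q=g^2+b(k-b)-2(1+g)g+2\lambda(x_0\operatorname{logit}x_0+x_1\operatorname{logit}x_1-hk).$$

At fixed $g$,

$$\frac{\partial Q}{\partial k}=b+\lambda\left(\operatorname{logit}x_1-\operatorname{logit}x_0-2h+\frac1{1-x_1}-\frac1{1-x_0}\right)>0.$$

We may therefore decrease $k$ until $x_0=\psi(v-h)$ and $x_1=\psi(v+h)$ for some $v$. Then

$$g=\frac{\sinh v}{\cosh v+3},\qquad k=\frac{\sqrt8}{\cosh v+3},\qquad e_0=e_1=e(v)=g-\lambda v.$$

Now $Q=N-2(1+g)e(v)$, where $N=g^2+b(k-b)$. As functions of $v$, $N$ is even while $g$ and $e$ are odd. So it suffices to prove that, for $v\ge0$,

$$2(1+g)e(v)<N\qquad\text{and}\qquad-2(1-g)e(v)<N.\tag{12}$$

The identity $g^2=1+k^2-3k/\sqrt2$ shows that $N$ decreases in $k$ over its range $(0,1/\sqrt2]$. Hence

$$N\ge b(1/\sqrt2-b)>0.021.$$

The derivative $e'(v)=(1+3\cosh v)/(\cosh v+3)^2-4/15$ vanishes when $\cosh v=(21\pm\sqrt{105})/8$. This happens at $v_1\approx0.8075$ and $v_2\approx2.0388$, where

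$$e(v_1)\approx-0.0086,\qquad e(v_2)\approx0.0031,\qquad g(v_2)\approx0.5467.$$

Starting from $e(0)=0$, the function $e$ decreases until $v_1$, increases until $v_2$, and then decreases. Thus $e\le0.004$ on $[0,\infty)$, and $e\ge-0.009$ on $[0,v_2]$. This proves the first inequality in (12), and the second for $v\le v_2$.

For $v>v_2$ we have $g>1/2$. Moreover,

$$(1-g)v=\frac{v\{3+\exp(-v)\}}{3+\cosh v}\le1,$$

because $3+\cosh v-3v\ge3+\sqrt{10}-3\operatorname{arsinh}3>0.7>v\exp(-v)$. Consequently,

$$N+2(1-g)e(v)\ge2g-g^2+bk-b^2-\tfrac8{15}.$$

Since $k=\{3-(1+8g^2)^{1/2}\}/\sqrt8$, the right side is concave in $g$. It exceeds $0.06$ at $g=1/2$ and $0.01$ at $g=1$, so it is positive in between. This proves (12).

**Case 2: $(y_0,y_1)=(0,1)$.** With $x=x_0$ and $z=1-x_1$,

$$Q=b(1-b)-(x-z)^2+B(x)+B(z),\qquad B(x)=2\lambda x(\operatorname{logit}x+h)-bx.$$

The hypothesis says that $\operatorname{logit}x+\operatorname{logit}z\le-2h$. By symmetry we may assume $z\le\psi(-h)<0.16$.

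Since $B''(x)=2\lambda/\{x(1-x)^2\}$, the Hessian of $Q$ in $(x,z)$ is positive semidefinite exactly when

$$x(1-x)^2+z(1-z)^2\le\lambda.$$

On the rectangle $(0,1)\times(0,0.16]$, the left side is at most $4/27+0.16\times0.84^2<0.262<\lambda$. So $Q$ is convex there.

At $(0.16,0.16)$ we have $Q\approx0.0212$, and both partial derivatives equal $B'(0.16)\approx0.0157$. The tangent plane at this point gives $Q>0.021-0.016\times0.32>0$ throughout the rectangle. ∎

### A.6 Proof of Lemma 6

Let $x_a=\psi(u+a\beta)$ and $x=F(u)$, and define

$$\phi=\frac{\pi(1-\pi)(x_1-x_0)^2}{x(1-x)},\qquad j=x_0+x_1-2x.$$

Consider the $2\times2$ table with rows $(1-\pi)(x_1,1-x_1)$ and $\pi(x_0,1-x_0)$. Let $P$ and $P'$ be the products along its two diagonals, so that $P/P'=e^\beta$.

By the Cauchy–Schwarz inequality, the product of the row totals and the product of the column totals are each at least $(\sqrt P+\sqrt{P'})^2$. Dividing $|P-P'|$ by the first product gives $|x_1-x_0|$. Dividing $(P-P')^2$ by both gives $\phi$. Hence

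$$|j|\le|x_1-x_0|\le\tanh(|\beta|/4)\le1/3,\qquad\phi\le\tanh^2(\beta/4)\le1/9.$$

Using $\psi'=\psi(1-\psi)$, we find

$$F'=x(1-x)(1-\phi),\qquad F''=x(1-x)\{(1-2x)(1-3\phi)+2\phi j\}.$$

Since $L''/L'=-F''/(F')^2$, it follows that

$$(1-x)\frac{d}{dx}\log\{xL'(x)\}=1+\frac{\phi}{(1-\phi)^2}\left\{\frac{1+\phi-2j}{x}-2(1+\phi)\right\}\ge1-\frac9{64}\cdot\frac{16}9=\frac34.$$

In particular $xL'(x)$ is strictly increasing, and (11) gives $\Phi_{\mu,\beta}(x)\ge0$ for $x\le\mu$.

For $t>\mu$, the same bound gives $L'(t)/L'(\mu)\ge(\mu/t)\{(1-\mu)/(1-t)\}^{3/4}$. The integrand in (7) is therefore nonnegative provided that

$$\left(\frac{1-\mu}{1-t}\right)^{3/4}\ge\frac12\left(\frac t\mu+\frac\mu t\right).$$

The two sides agree at $t=\mu$. Comparing logarithmic derivatives, it suffices to show that

$$(1-t)(t^2-\mu^2)\le\tfrac34t(t^2+\mu^2).$$

The worst case is $\mu=1/4$, where this reads

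$$\left(\tfrac74t^3-t^2\right)+\left(\tfrac1{16}-\tfrac t{64}\right)\ge0.$$

For $t\ge4/7$, both terms are nonnegative. For $t<4/7$, the first is at least $-64/1323>-0.05$ and the second exceeds $0.05$. ∎
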